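\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\ddb}{\partial\overline\partial}

\title{A minimal holomorphic foliation with many closed currents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct a nowhere vanishing holomorphic vector field on a compact complex manifold such that all leaves are dense, all directed harmonic currents are closed, and those of mass one form the Poulsen simplex. The maps of its flow are minimal biholomorphisms with a continuum of ergodic measures. We also show that this cannot happen for a vector field or a suspension on a compact K\"ahler manifold.
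\end{abstract}

\section{Introduction}

For background on Riemann surface laminations and their currents we refer to Ghys \cite{Gh} and Forn\ae ss-Sibony \cite{FS}. A minimal lamination need not be uniquely ergodic, see Lozano-Rojo \cite{LR} for transverse measures, and Deroin \cite{De} and Deroin-Vernicos \cite{DV} for harmonic measures of smooth foliations. Forn\ae ss, Sibony and Wold \cite[Theorem 6]{FSW} suspended a torus map of Furstenberg \cite{Fu61} to get a minimal lamination with uncountably many mutually singular extremal closed currents, on which all harmonic currents are closed. Their lamination is a CR manifold in a non-compact bundle with fiber $\C^*\times\PP^1$, and the holomorphic foliation of that bundle is not minimal. Dinh and Sibony \cite[Section 7]{DS} recall this example and ask for minimal holomorphic foliations of compact complex manifolds with many extremal currents. Their Problem 7.1 is stated for non-closed currents. Here, as in \cite[Theorem 6]{FSW}, the currents are closed.

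We show that the minimal lamination can be taken to be a non-singular holomorphic foliation of a whole compact complex manifold, and we determine all its harmonic currents. They are closed, and those of mass one form the Poulsen simplex, which has every metrizable Choquet simplex as a face. We also obtain a holomorphic counterpart of Furstenberg's map, that is, a minimal biholomorphism of a compact complex manifold which is not uniquely ergodic. We know of no earlier example of either kind.

In section 2 we state the main result, Theorem \ref{main}, and construct the example. It is the horospherical flow on a flat bundle over a compact quotient of $SL_2(\C)$.

In section 3 we prove minimality. The use of loops without holonomy for this purpose comes from work on foliated horocycle flows by Alcalde Cuesta, Dal'Bo, Mart\'inez and Verjovsky \cite{AD,ADMV}.

In section 4 we describe the closed currents. As in \cite{Fu61}, they come from a measurable solution of a cohomological equation. Ours is produced by a Lyapunov exponent instead of small divisors, in the spirit of the measurable sections of Bonatti and G\'omez-Mont \cite{BG}.

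In section 5 we give examples in every dimension $\geq7$, and suspensions with compact fiber over any compact Riemann surface of genus $\geq1$.

In section 6 we prove that for vector fields and suspensions the ambient manifold cannot be K\"ahler. For arbitrary foliations of K\"ahler manifolds we leave the question open.

\section{Construction of a foliation on a flat bundle}

\subsection{Preliminaries}

Let $\F$ be a non-singular holomorphic foliation by Riemann surfaces on a compact complex manifold $X$. It is \emph{minimal} if every leaf is dense. A positive current $T$ of bidimension $(1,1)$ is \emph{directed} if $T\wedge\alpha=0$ for each $(1,0)$-form $\alpha$ vanishing on the leaves, and \emph{harmonic} if $\ddb T=0$. A homeomorphism or a group action is minimal if every orbit is dense.

Suppose that $\F$ is defined by a holomorphic vector field $Z$ without zeros, with flow $(\phi_t)_{t\in\C}$. In coordinates where $Z=\partial/\partial z_1$, a directed current has only one non-zero coefficient. So the directed positive currents are the currents
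$$
\langle T_\mu,\theta\rangle=\int -i\,\theta(Z,\overline Z)\,d\mu ,
$$
where $\mu$ is a positive measure on $X$. We call $\mu(X)$ the mass of $T_\mu$.

\begin{lemma}\label{currents}
The current $T_\mu$ is harmonic if and only if it is closed, if and only if $\mu$ is invariant under the flow.
\end{lemma}

\begin{proof}
If $T_\mu$ is harmonic then $\int Z\overline Z\varphi\,d\mu=0$ for all smooth $\varphi$. Hence $t\mapsto\int\varphi\circ\phi_t\,d\mu$ is a bounded harmonic function on $\C$. It is constant, so $\mu$ is invariant. If $\mu$ is invariant, then for a $1$-form $\alpha$ the function $d\alpha(Z,\overline Z)=Z\alpha(\overline Z)-\overline Z\alpha(Z)$ has integral zero, so $T_\mu$ is closed. A closed current of bidimension $(1,1)$ is harmonic.
\end{proof}

Up to affine homeomorphism there is only one metrizable Choquet simplex, not reduced to a point, whose extreme points are dense. It is called the \emph{Poulsen simplex}, and every metrizable Choquet simplex is affinely homeomorphic to one of its closed faces \cite{LOS}. In particular it has a continuum of extreme points.

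\begin{thm}\label{main}
There exist a compact complex manifold $X$ of dimension $7$ and a holomorphic vector field without zeros on $X$, whose flow $(\phi_t)$ and foliation $\F$ have the following properties.
\begin{itemize}
\item[(a)] For every $t\neq0$ the biholomorphism $\phi_t$ is minimal. In particular $\F$ is minimal.
\item[(b)] Every directed positive harmonic current is closed.
\item[(c)] The directed positive closed currents of mass one form the Poulsen simplex.
\item[(d)] The extremal ones are mutually singular, and the corresponding measures are mixing for every $\phi_t$, $t\neq0$.
\end{itemize}
\end{thm}

The proof will be completed at the end of section 4.

\subsection{The fiber}

Let $Y=(\C/\Z[i])^2$ and put
$$
A=\begin{pmatrix}2&1\\1&1\end{pmatrix},\qquad \lambda=\frac{3+\sqrt5}2,\qquad e=\Big(1,\frac{\sqrt5-1}2\Big).
$$
Then $A$ is an automorphism of $Y$ and $Ae=\lambda e$. The line $\C e$ has dense image in $Y$, since its slope is irrational. Let $\mathcal K$ be the simplex of $A$-invariant probability measures on $Y$. As $A$ is a hyperbolic automorphism of a real torus, the measures on periodic orbits are dense in $\mathcal K$ by Sigmund's theorem \cite{Si}. So $\mathcal K$ is the Poulsen simplex.

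Define compact complex manifolds of dimension $4$ and $3$ by
$$
M=\big((\C^2\setminus\{0\})\times Y\big)/\Z,\qquad N=(\C^*\times Y)/\Z,
$$
where in both cases the generator of $\Z$ acts by $(v,y)\mapsto(\lambda v,Ay)$. Let $\pi:M\to\PP^1$ be the map $[v,y]\mapsto\C v$. The group $\C^*$ acts on $N$ by $c\cdot[z,y]=[cz,y]$.

Put $G=SL_2(\C)$. Let $H$ be the group of linear maps of $\C^2\times\C$ of the form
$$
h(v,w)=(gv,\,w+\ell(v)),\qquad g\in G,\quad \ell\in(\C^2)^*.
$$
It acts holomorphically on $M$ by
$$
h[v,y]=[gv,\,y+\ell(v)e].
$$
This is well defined because $A(y+\ell(v)e)=Ay+\ell(\lambda v)e$. The orbit of $[v,y]$ contains $[v',y+te]$ for all $v'\neq0$ and $t\in\C$, so \emph{the action of $H$ on $M$ is minimal}.

For $q=(v,w)\in\C^2\times\C$ with $v\neq0$, define
$$
j_q:N\to M,\qquad j_q[z,y]=[zv,\,y+zwe].
$$
This is a biholomorphism of $N$ onto the fiber $\pi^{-1}(\C v)$. Directly from the formulas,
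\begin{equation}\label{j}
h\circ j_q=j_{hq},\qquad j_{cq}(x)=j_q(c\cdot x)\qquad(h\in H,\ c\in\C^*,\ x\in N).
\end{equation}

\subsection{The base}

Let $P\subset G$ be the group of upper triangular matrices, and put
$$
u_t=\begin{pmatrix}1&t\\0&1\end{pmatrix},\qquad U=\{u_t:t\in\C\}.
$$
The first column of a matrix identifies $G/U$ with $\C^2\setminus\{0\}$ and $G/P$ with $\PP^1$.

\begin{lemma}\label{lattice}
There are a torsion-free cocompact lattice $\Gamma\subset G$, in which only the identity has real trace, and a homomorphism $\rho:\Gamma\to H$ with dense image and non-trivial kernel.
\end{lemma}

\begin{proof}
Let $k\subset\C$ be the field generated by a non-real cube root of $2$. The quaternion algebra $(-1,-1)_k$ is ramified at the real place of $k$, so the elements of norm one in an order form a cocompact lattice in $G$ \cite[Chapter 8]{MR}. Take a torsion-free subgroup of finite index. Its non-trivial elements are loxodromic, so their traces are not in $[-2,2]$. On the other hand a real trace belongs to $k\cap\R=\mathbb Q$, and then to $[-2,2]$ because of the ramification. So only the identity has real trace.

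By Agol's theorem \cite[Theorem 9.2]{Ag}, the fundamental group of a closed hyperbolic $3$-manifold has a subgroup of finite index which maps onto a non-abelian free group. Passing to a further subgroup $\Gamma$ of finite index, we get a surjection onto a free group of rank $20$. It is not injective, since the fundamental group of a closed aspherical $3$-manifold is not free. Let $a_1,\dots,a_{10}$ be a real basis of the Lie algebra of $H$. Send the free generators to the elements $\exp(a_i)$ and $\exp(\sqrt2a_i)$. These generate a dense subgroup of the connected group $H$.
\end{proof}

We fix $\Gamma$ and $\rho$, and write
$$
\rho(\gamma)(v,w)=(\tau(\gamma)v,\,w+\ell_\gamma(v)),\qquad\Gamma_0=\ker\rho,\qquad B=\Gamma\backslash G.
$$
The group $\tau(\Gamma)$ is dense in $G$. A non-trivial normal subgroup of $\Gamma$ is non-elementary and has the same limit set as $\Gamma$. So \emph{$\Gamma_0$ acts minimally on $\PP^1$}.

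\begin{lemma}\label{base}
The Haar measure is the only probability measure on $B$ invariant under right multiplication by $u_1$. Hence $u_1$ acts minimally on $B$.
\end{lemma}

\begin{proof}
Let $U_\R=\{u_t:t\in\R\}$. By Ratner's theorem \cite{Ra}, an ergodic $U_\R$-invariant probability measure on $B$ is the $G'$-invariant measure on a closed orbit of a closed connected subgroup $G'\supset U_\R$. The group $G'$ is not compact and has a lattice conjugate to a subgroup of $\Gamma$. So it is unimodular and contains an element with non-real trace.

Suppose that $G'\neq G$. Then $G'$ is solvable, or conjugate to $SL_2(\R)$ or $SU(2)$. In the last two cases all traces are real. If $G'$ is solvable, it lies in $P$. An element with diagonal $(a,a^{-1})$ then multiplies the Haar measure of $G'$ by $|a|^{2d}$ under conjugation, where $d=\dim_\R(G'\cap U)\geq1$. So $|a|=1$, and again all traces are real. This contradiction shows that the Haar measure is the only $U_\R$-invariant probability measure.

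Now let $\mu$ be a $u_1$-invariant probability measure. The average of its translates by $u_t$, $0\leq t\leq1$, is the Haar measure. The latter is ergodic for $u_1$ by Moore's theorem \cite{Mo}, hence extremal. So almost every translate of $\mu$ is the Haar measure, and so is $\mu$. Finally, a uniquely ergodic homeomorphism whose invariant measure has full support is minimal.
\end{proof}

\subsection{The flow}

Define
$$
X=\Gamma\backslash(G\times M),\qquad\gamma(g,x)=(\gamma g,\rho(\gamma)x).
$$
This is a holomorphic bundle over $B$ with fiber $M$, so it is a compact complex manifold of dimension $7$. The group $G$ acts on the right by $[g,x]g'=[gg',x]$. This action is holomorphic and locally free. We let $\phi_t$ be the action of $u_t$. It is the flow of a holomorphic vector field without zeros. The maps $\phi_t$, $t\neq0$, are all conjugate by diagonal matrices.

\section{Density of the orbits}

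\begin{lemma}\label{Pmin}
The action of $P$ on $X$ is minimal.
\end{lemma}

\begin{proof}
A non-empty closed $P$-invariant subset of $X$ corresponds to a non-empty closed $\Gamma$-invariant subset $K$ of $\PP^1\times M$. For $x\in M$ the slice $\{\eta:(\eta,x)\in K\}$ is closed and $\Gamma_0$-invariant, so it is empty or equal to $\PP^1$. Thus $K=\PP^1\times K'$. The closed set $K'$ is invariant under $\rho(\Gamma)$, hence under $H$, and so $K'=M$.
\end{proof}

\begin{prop}\label{minimal}
For every $t\neq0$ the map $\phi_t$ is minimal.
\end{prop}

\begin{proof}
It is enough to treat $t=1$. Let $K\subset X$ be a minimal set of $\phi_1$, and put
$$
R=\{h\in G: Kh\cap K\neq\emptyset\}.
$$
The set $R$ is closed since $K$ is compact, and $Ru_n=R$ for $n\in\Z$.

Fix $s\in\Gamma_0\setminus\{1\}$ and let $r\neq\pm2$ be its trace. We claim that $R$ contains every $h\in G$ of trace $r$. Indeed $h=g^{-1}sg$ for some $g\in G$. By Lemma \ref{base} the set $K$ projects onto $B$, so it contains a point $[g,x]$. Since $\rho(s)$ is the identity,
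$$
[g,x]h=[sg,x]=[g,x].
$$

Next we show that $P\subset R$. Given $p=\left(\begin{smallmatrix}a&b\\0&a^{-1}\end{smallmatrix}\right)$, define for large $n$
$$
p_n=\begin{pmatrix}1&0\\c_n&1\end{pmatrix}p,\qquad c_n=\frac{r-a-a^{-1}}{na+b}.
$$
The trace of $p_nu_n$ is $a+a^{-1}+c_n(na+b)=r$. Hence $p_nu_n\in R$, and so $p_n\in R$. As $p_n\to p$, we get $p\in R$.

For $u\in U$ the set $Ku$ is a minimal set of $\phi_1$ which meets $K$, so $Ku=K$. Therefore $K$ is a minimal set for $U$. Since $P$ normalizes $U$, the set $Kp$ is also a minimal set for $U$ when $p\in P$. It meets $K$, so $Kp=K$. By Lemma \ref{Pmin}, $K=X$.
\end{proof}

\section{Directed closed currents}

\subsection{A random walk on the lattice}

Let $\nu$ be the normalized spherical area on $\PP^1$. We use the discretization theorem of Furstenberg and Lyons-Sullivan \cite{Fu71,LS,BL}: \emph{there is a probability measure $m$ on $\Gamma$, charging every element and with finite first moment for the word metric, whose Poisson boundary is $(\PP^1,\nu)$.}

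Let us spell this out. Give $\Omega=\Gamma^{\mathbb N}$ the product measure $m^{\mathbb N}$ and the shift $\vartheta$. For $\omega=(\omega_1,\omega_2,\dots)$ put $\gamma_n=\omega_1\cdots\omega_n$. Then:
\begin{itemize}
\item[(i)] There is a measurable map $\xi:\Omega\to\PP^1$ with law $\nu$ such that $\xi(\omega)=\omega_1\xi(\vartheta\omega)$. In particular $\nu$ is \emph{stationary}, \emph{i.e.}, $\nu=\sum m(\gamma)\gamma_*\nu$.
\item[(ii)] Every measurable map $\Phi$ from $\Omega$ to a standard Borel $\Gamma$-space with $\Phi(\omega)=\omega_1\Phi(\vartheta\omega)$ has the form $\Psi\circ\xi$, with $\Psi$ measurable and $\Gamma$-equivariant.
\end{itemize}
Here and below, identities between measurable maps hold almost everywhere.

\begin{lemma}\label{martingale}
Let $f$ be a measurable map from $\PP^1$ to a separable metric space. For almost every $\omega$, the maps $\eta\mapsto f(\gamma_n\eta)$ converge in $\nu$-measure to the constant $f(\xi(\omega))$. In particular $\Gamma$ is ergodic on $(\PP^1,\nu)$.
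\end{lemma}

\begin{proof}
We may assume that the metric $d$ is bounded. By (i), the integral $\int d(f(\gamma_n\eta),y)\,d\nu(\eta)$ is the conditional expectation of $d(f(\xi),y)$ given $\omega_1,\dots,\omega_n$. By martingale convergence it tends almost surely to $d(f(\xi),y)$, simultaneously for all $y$ in a countable dense set. Let $y$ approach $f(\xi(\omega))$ to conclude.
\end{proof}

\subsection{A measurable invariant line}

The next lemma plays the role of the measurable coboundary in Furstenberg's example.

\begin{lemma}\label{line}
There is a measurable map $\Psi$ from $\PP^1$ to the set of lines of $\C^2\times\C$ other than $\{0\}\times\C$, such that $\Psi(\gamma\eta)=\rho(\gamma)\Psi(\eta)$ for all $\gamma\in\Gamma$.
\end{lemma}

\begin{proof}
The functions $\log\|\tau(\gamma)\|$ and $\log^+\|\ell_\gamma\|$ are bounded by a multiple of the word length, so they are $m$-integrable. Furstenberg's theorem \cite[Theorem 8.6]{Fu63} says that an integrable random product of matrices of determinant one has a positive Lyapunov exponent when the matrices generate an unbounded, strongly irreducible group. It applies to $\tau(\gamma_n)^{-1}=\tau(\omega_n)^{-1}\cdots\tau(\omega_1)^{-1}$, because $\tau(\Gamma)$ is dense in $G$. By Oseledets' theorem, the vectors $v$ for which $\tau(\gamma_n)^{-1}v$ tends to zero exponentially then form a line $E(\omega)\subset\C^2$. It depends measurably on $\omega$, and $E(\omega)=\tau(\omega_1)E(\vartheta\omega)$.

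By the Borel-Cantelli lemma, $\log^+\|\ell_{\omega_n}\|=o(n)$ almost surely. So the series
$$
w(\omega,v)=\sum_{n\geq1}\ell_{\omega_n}\big(\tau(\gamma_n)^{-1}v\big)
$$
converges for $v\in E(\omega)$ and is linear in $v$. With $v'=\tau(\omega_1)^{-1}v$ we have
$$
w(\omega,v)=w(\vartheta\omega,v')+\ell_{\omega_1}(v').
$$
Hence the line $\Phi(\omega)=\{(v,w(\omega,v)):v\in E(\omega)\}$ satisfies $\Phi(\omega)=\rho(\omega_1)\Phi(\vartheta\omega)$. Now apply (ii).
\end{proof}

\subsection{Ergodic properties}

In this subsection $\sigma:\Gamma\to G$ is a homomorphism such that $\sigma(\Gamma)$ acts minimally on $\PP^1$, and $L:\PP^1\to\PP^1$ is a measurable map with $L(\gamma\eta)=\sigma(\gamma)L(\eta)$. We think of $L(\eta)$ as a line in $\C^2$. The following two lemmas are variations on known arguments, compare \cite{GR,Ka}.

\begin{lemma}\label{rank}
Every probability measure on $\PP^1$ which is stationary for the action through $\sigma$ has full support and no atoms. This applies to $L_*\nu$. For almost every $\omega$, each cluster point of $\sigma(\gamma_n)/\|\sigma(\gamma_n)\|$ has rank one and image $L(\xi(\omega))$.
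\end{lemma}

\begin{proof}
Since $m$ charges every element, the support of a stationary measure is invariant, and so is the finite set of its atoms of largest mass if there are any. Minimality gives the first assertion. The measure $L_*\nu$ is stationary because $\nu$ is.

By Lemma \ref{martingale}, $\sigma(\gamma_n)L(\eta)=L(\gamma_n\eta)$ tends to $L(\xi)$ in measure. So a cluster point $Q$, which is a non-zero matrix, sends $L_*\nu$-almost every line onto $L(\xi)$. As $L_*\nu$ has no atoms, $Q$ has image $L(\xi)$.
\end{proof}

Let $\mathcal L=\{(\eta,v):v\in L(\eta)\setminus\{0\}\}$, with the measure class given by $\nu$ and by Lebesgue measure on the fibers. The group $\Gamma$ acts on it by $\gamma(\eta,v)=(\gamma\eta,\sigma(\gamma)v)$.

\begin{lemma}\label{periods}
Let $\Gamma_1$ be a normal subgroup of $\Gamma$ such that $\sigma(\Gamma_1)$ has no fixed point in $\PP^1$. Then every bounded measurable $\Gamma_1$-invariant function $f$ on $\mathcal L$ depends only on $\eta$.
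\end{lemma}

\begin{proof}
Convolution along the fibers with an approximate identity of $\C^*$ preserves invariance. So we may assume that $f$ is continuous in $v$. The invariance then holds for almost every $\eta$ and all $v$. For almost every $\eta$ there is a vector $v(\eta)\in L(\eta)$ with first coordinate $1$. Put $f_\eta(c)=f(\eta,c\,v(\eta))$. Then $\eta\mapsto f_\eta$ is a measurable map into the space of continuous functions on $\C^*$, with the topology of locally uniform convergence.

Fix a typical $\omega$ and write $\xi=\xi(\omega)$. By Lemmas \ref{martingale} and \ref{rank} there is a subsequence along which $f_{\gamma_n\eta}\to f_\xi$ for almost every $\eta$, and
$$
\frac{\sigma(\gamma_n)v}{\|\sigma(\gamma_n)\|}\longrightarrow\alpha(v)\,v(\xi)\qquad(v\in\C^2),
$$
where $\alpha$ is a non-zero linear form. Choose $s\in\Gamma_1$ such that $\sigma(s)$ does not fix the line $\ker\alpha$. Then
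$$
r(\C v)=\frac{\alpha(\sigma(s)v)}{\alpha(v)}
$$
defines a non-constant M\"obius map, and $r(L(\eta))\in\C^*$ for almost every $\eta$.

Take a typical $\eta$ and let $v=v(\eta)$. The element $\gamma_ns\gamma_n^{-1}$ of $\Gamma_1$ sends $(\gamma_n\eta,\sigma(\gamma_n)v)$ to $(\gamma_ns\eta,\sigma(\gamma_n)\sigma(s)v)$. Therefore
$$
f_{\gamma_n\eta}(c)=f_{\gamma_ns\eta}(r_nc)\qquad(c\in\C^*),
$$
where $r_n$ is the first coordinate of $\sigma(\gamma_n)\sigma(s)v$ divided by that of $\sigma(\gamma_n)v$. Along the subsequence, $r_n\to r(L(\eta))$, and both $f_{\gamma_n\eta}$ and $f_{\gamma_ns\eta}$ tend to $f_\xi$. Hence
$$
f_\xi(c)=f_\xi\big(r(L(\eta))\,c\big)
$$
for almost every $\eta$. Since $L_*\nu$ has full support, these numbers $r(L(\eta))$ are dense in $\C^*$. So $f_\xi$ is constant. As $\xi$ has law $\nu$, the lemma follows.
\end{proof}

The lemma also holds for maps into the space of probability measures on a compact metric space, as we see by integrating a countable dense family of continuous functions.

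\subsection{The invariant measures}

For $\beta\in\mathcal K$ the measure $\frac{i\,dz\wedge d\overline z}{|z|^2}\otimes\beta$ on $\C^*\times Y$ descends to $N$. Let $\hat\beta$ be the resulting measure, normalized to have mass one. The map $\beta\mapsto\hat\beta$ is an affine homeomorphism from $\mathcal K$ onto the set of $\C^*$-invariant probability measures on $N$. Indeed, such a measure lifts to the product of a Haar measure on $\C^*$ with a measure on $Y$, and this product is $\Z$-invariant exactly when the second factor is $A$-invariant.

With $\Psi$ as in Lemma \ref{line}, put
$$
F_\beta(\eta)=(j_q)_*\hat\beta,\qquad q\in\Psi(\eta)\setminus\{0\}.
$$
By \eqref{j} this does not depend on $q$, and $F_\beta(\gamma\eta)=\rho(\gamma)_*F_\beta(\eta)$. Let $dg$ be the Haar measure of $G$ which gives $B$ mass one. The measure
$$
\int_G\delta_g\otimes F_\beta(gP)\,dg
$$
on $G\times M$ is invariant under $\Gamma$ on the left and under $P$ on the right. It descends to a $P$-invariant probability measure $\mu_\beta$ on $X$.

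\begin{prop}\label{measures}
The map $\beta\mapsto\mu_\beta$ is an affine homeomorphism from $\mathcal K$ onto the set of probability measures on $X$ invariant under the flow.
\end{prop}

\begin{proof}
The map is affine, and it is continuous by dominated convergence. It is injective because $\mu_\beta$ determines $F_\beta$ almost everywhere and the maps $j_q$ are injective. Since $\mathcal K$ is compact, it remains to prove surjectivity.

Let $\mu$ be a $U$-invariant probability measure on $X$. By Lemma \ref{base} it projects to the Haar measure of $B$. So its lift to $G\times M$ has the form $\int\delta_g\otimes F(g)\,dg$, where $F(g)$ is a probability measure on $M$ and
$$
F(\gamma g)=\rho(\gamma)_*F(g),\qquad F(gu)=F(g)\qquad(\gamma\in\Gamma,\ u\in U).
$$
By Fubini's theorem we may view $F$ as a measurable map on $G/U=\C^2\setminus\{0\}$. It is $\Gamma_0$-invariant. We apply Lemma \ref{periods} with $\sigma$ the inclusion, $L$ the identity and $\Gamma_1=\Gamma_0$. It shows that $F$ depends only on $\eta=gP\in\PP^1$.

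From now on let $\sigma=\tau$, and let $L(\eta)$ be the projection of $\Psi(\eta)$ to $\C^2$. We claim that $F(\eta)$ is carried by $\pi^{-1}(L(\eta))$. The measure $\nu'=\int\pi_*F(\eta)\,d\nu(\eta)$ is stationary for the action through $\tau$, so it has no atoms. The last assertion of Lemma \ref{rank} then gives $\tau(\gamma_n)_*\nu'\to\delta_{L(\xi)}$ almost surely. On the other hand, by Lemma \ref{martingale},
$$
\tau(\gamma_n)_*\nu'=\int\pi_*F(\gamma_n\eta)\,d\nu(\eta)\longrightarrow\pi_*F(\xi).
$$
So $\pi_*F(\xi)=\delta_{L(\xi)}$, which is the claim.

For $(\eta,v)\in\mathcal L$ let $q$ be the vector of $\Psi(\eta)$ over $v$. By the claim,
$$
\kappa(\eta,v)=(j_q^{-1})_*F(\eta)
$$
is a probability measure on $N$. By \eqref{j}, the map $\kappa$ is $\Gamma$-invariant, and $\kappa(\eta,cv)$ is the image of $\kappa(\eta,v)$ under the action of $c^{-1}$. In particular it is continuous in $v$. Lemma \ref{periods} with $\Gamma_1=\Gamma$ shows that $\kappa$ depends only on $\eta$, so its values are $\C^*$-invariant. As $\Gamma$ is ergodic on $\PP^1$, the map $\kappa$ is constant. Its value is $\hat\beta$ for some $\beta\in\mathcal K$. Then $F=F_\beta$ and $\mu=\mu_\beta$.
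\end{proof}

\begin{lemma}\label{mixing}
If $\beta$ is extremal, then $\mu_\beta$ is mixing for every $\phi_t$, $t\neq0$.
\end{lemma}

\begin{proof}
By Proposition \ref{measures} the flow is ergodic for $\mu_\beta$. Consider its unitary action on the functions of mean zero in $L^2(\mu_\beta)$. The maximal spectral type is a measure class on the dual group of $\C$, which we identify with $\C$. It does not charge $0$, by ergodicity. The diagonal matrices preserve $\mu_\beta$ and act on $U$ by all homotheties. So this class is invariant under multiplication by $\C^*$, and therefore it is absolutely continuous. The Riemann-Lebesgue lemma shows that correlations tend to zero as $|t|\to\infty$.
\end{proof}

\emph{Proof of Theorem \ref{main}:}
Part (a) is Proposition \ref{minimal} and part (b) is Lemma \ref{currents}. By Lemma \ref{currents} and Proposition \ref{measures}, the closed currents of mass one form a set affinely homeomorphic to $\mathcal K$. This gives (c). Part (d) follows from Lemma \ref{mixing}, since distinct ergodic measures of $\phi_1$ are mutually singular.
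$\hfill\square$

\section{Products and suspensions}

\begin{cor}
For every $n\geq7$ there is a holomorphic vector field without zeros on a compact complex manifold of dimension $n$ which satisfies (b) and (c) of Theorem \ref{main}, and whose time one map is minimal and not uniquely ergodic.
\end{cor}

\begin{proof}
Let $D$ be a complex torus of dimension $n-7$, and let $b$ be a vector whose integer multiples are dense in $D$. Consider the flow $(x,z)\mapsto(\phi_tx,z+tb)$ on $X\times D$.

Let $K$ be a minimal set of the time one map, and let $D_0$ be the group of translations of $D$ preserving $K$. A translate of $K$ is equal to $K$ or disjoint from it, so the fibers of $K$ over $X$ are cosets of $D_0$. They define a continuous map $f:X\to D/D_0$ with $f\circ\phi_1=f+b$. If $D_0\neq D$, composing $f$ with a non-trivial character gives an eigenfunction of $\phi_1$ of modulus one with eigenvalue different from $1$. This contradicts Lemma \ref{mixing}. So $K=X\times D$.

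An ergodic invariant measure of the flow projects to an extremal $\mu_\beta$ and to the Haar measure of $D$. It is their product, because a mixing map is disjoint from an ergodic translation \cite{Fu67}. So the invariant measures are the products of the $\mu_\beta$ with the Haar measure, and Lemma \ref{currents} concludes the proof.
\end{proof}

We now return to the setting of \cite[Theorem 6]{FSW}.

\begin{thm}\label{suspension}
Let $S$ be a compact Riemann surface of genus $\geq1$. There is a holomorphic bundle $W\to S$ with compact fiber $X$, and a minimal holomorphic foliation of $W$ transverse to the fibers, for which every directed positive harmonic current is closed. These currents, normalized to project to $[S]$, form the Poulsen simplex, and the extremal ones are mutually singular.
\end{thm}

\begin{proof}
Choose a surjection $\pi_1(S)\to\Z[i]$ and let $\hat S\to S$ be the associated covering. Put $W=(\hat S\times X)/\Z[i]$, where $a\in\Z[i]$ acts on $X$ by $\phi_a$. The horizontal foliation descends to $W$, and it is minimal since $\phi_1$ is.

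Let $T$ be a directed positive harmonic current and let $\hat T$ be its lift to $\hat S\times X$. For a smooth function $\varphi$ on $X$, the push forward of $\varphi\hat T$ to $\hat S$ is a $\ddb$-closed current of degree zero, because $\varphi$ is constant on the leaves. So it is a harmonic function $h_\varphi$. The function $h_1$ descends to $S$, hence is constant, and $|h_\varphi|\leq h_1\sup|\varphi|$. Bounded harmonic functions on an abelian covering of a compact manifold are constant \cite[Theorem 1]{LS}. Thus $\varphi\mapsto h_\varphi$ is a positive measure $\mu$ on $X$, and
$$
\hat T=\int_X[\hat S\times\{x\}]\,d\mu(x).
$$
So $T$ is closed and $\mu$ is $\Z[i]$-invariant. Conversely, each $\Z[i]$-invariant measure defines a closed current in this way.

It remains to see that a $\Z[i]$-invariant probability measure $\mu$ is invariant under the flow. We may assume that it is ergodic. The average of $(\phi_t)_*\mu$ over $t\in\C/\Z[i]$ is then ergodic for the flow. By Proposition \ref{measures} and Lemma \ref{mixing} it is ergodic for $\Z[i]$, hence extremal among $\Z[i]$-invariant measures. So it equals $\mu$. The theorem now follows from Theorem \ref{main}.
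\end{proof}

\section{The K\"ahler case}

The manifolds above are not K\"ahler. We show that this cannot be avoided, even if one only asks for a minimal subset of the ambient manifold, as in \cite{FSW}.

An action of a group on a compact metric space is \emph{tame} if every sequence of group elements has a pointwise convergent subsequence. We use Glasner's theorem \cite{Gl}: \emph{a tame minimal action on a compact metric space has at most one invariant probability measure.} The volume bound in the next proof is the classical one of Lieberman \cite{Li}.

\begin{prop}\label{tame}
Let $\Lambda$ be a countable group of automorphisms of a compact K\"ahler manifold $(V,\omega)$ fixing the class of $\omega$. Then each minimal set of $\Lambda$ carries at most one invariant probability measure.
\end{prop}

\begin{proof}
By Glasner's theorem it is enough to show that the action on $V$ is tame. We prove, by induction on $d$, that for each analytic set $E\subset V$ of dimension $d$, every sequence $(f_n)$ in $\Lambda$ has a subsequence converging pointwise on $E$. This is clear for $d=0$. For the inductive step we may assume that $E$ is irreducible.

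The graph $C_n\subset V\times V$ of $f_n|_E$ has mass
$$
\int_E(\omega+f_n^*\omega)^d=2^d\int_E\omega^d .
$$
By Bishop's theorem \cite[Sections 15 and 16]{Ch}, a subsequence of $[C_n]$ converges to an effective analytic cycle $C$ of dimension $d$, and the sets $C_n$ converge to its support. The first projection sends $C$ to $[E]$. So exactly one component of $C$ maps onto $E$, and it does so with degree one. Hence there is a proper analytic subset $E'\subset E$ such that the support of $C$ has a single point over each $x\in E\setminus E'$. For such $x$ the subsequence $f_n(x)$ converges. We finish by applying the inductive hypothesis to $E'$.
\end{proof}

\begin{thm}\label{kahler}
Let $\F$ be a non-singular holomorphic foliation by Riemann surfaces on a compact K\"ahler manifold. Assume that $\F$ is defined by a holomorphic vector field, or that it is a suspension over a compact Riemann surface. Then, up to a constant factor, each minimal set of $\F$ supports at most one non-zero directed positive closed current.
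\end{thm}

\begin{proof}
In the first case let $\Lambda=\{\phi_t:t\in\mathbb Q(i)\}$. It acts trivially on cohomology, and it has the same minimal sets and invariant measures as the flow. Apply Lemma \ref{currents} and Proposition \ref{tame}.

In the second case let $V$ be a fiber and $\Lambda$ the monodromy group. The restriction to $V$ of a K\"ahler class of the total space is a K\"ahler class fixed by $\Lambda$. A minimal set of $\F$ meets $V$ in a minimal set of $\Lambda$, and the closed currents it supports correspond to the invariant measures on that set. Apply Proposition \ref{tame} again.
\end{proof}

\begin{remark}
We do not know whether a minimal holomorphic foliation of a compact K\"ahler manifold, which is of neither of these two types, can have several closed currents of mass one. We also do not claim that $7$ is the least possible dimension in Theorem \ref{main}.
\end{remark}

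\end{document}
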